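\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[a4paper,hmargin={3cm,3cm},centering]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}

\begin{document}
\title{Total joint ergodicity for any number of iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the integer parts of finitely many real polynomials are totally jointly ergodic for every totally ergodic system. Koutsogiannis and Sun did this for two polynomials vanishing at the origin; we allow any number of polynomials and arbitrary constant terms. The criterion consists of identities attached to the vertices of slices of the unit cube. It is decidable for algebraic coefficients, and it extends to Hardy field functions of polynomial growth. For two and three polynomials we give an explicit list, while for longer families we show that arbitrary algebraic conditions on the coefficients occur. We also characterize joint ergodicity, and show that it is weaker than total joint ergodicity already for two polynomials vanishing at the origin.
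\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Joint ergodicity for totally ergodic systems}
By a \emph{system} $(X,\mathcal B,\mu,T)$ we mean an invertible measure preserving transformation of a standard probability space. It is \emph{totally ergodic} if $T^n$ is ergodic for all $n\in\N$.

\begin{definition*}
Integer sequences $u_1,\dots,u_\ell$ are \emph{jointly ergodic} for a system if
\begin{equation}\label{E:av}
\frac1N\sum_{n=1}^NT^{u_1(n)}f_1\cdots T^{u_\ell(n)}f_\ell
\end{equation}
tends to $\prod_i\int f_i\,d\mu$ in $L^2(\mu)$ for all $f_i\in L^\infty(\mu)$. They are \emph{totally jointly ergodic} if the sequences $u_i(Wn+r)$ are jointly ergodic for all $W\in\N$ and $r\in\Z$. A tuple $a=(a_1,\dots,a_\ell)$ of real functions is \emph{JE} (resp.\ \emph{TJE}) if the sequences $[a_i(n)]$ are jointly ergodic (resp.\ totally jointly ergodic) for every totally ergodic system.
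\end{definition*}

To a tuple $p=(p_1,\dots,p_\ell)$ of real polynomials we attach the $\Q$-vector space
\[R=\{t\in\R^\ell:\ t\cdot p\in\Q[x]+\R\}.\]
We call $p$ \emph{independent} if $R$ contains no nonzero vector all of whose coordinates are irrational or zero. This is the $\R\setminus\Q_*$-independence of \cite{KS}.

Frantzikinakis and Kra \cite{FK} proved that independent integer polynomials are JE. Karageorgos and Koutsogiannis \cite{KK} treated real polynomials with $R=\{0\}$, for all ergodic systems. Building on a criterion of Frantzikinakis \cite{F}, Koutsogiannis and Sun showed that every independent tuple is TJE \cite[Theorem A]{KS}. Their main result \cite[Theorem B]{KS} says that, when $p_1(0)=p_2(0)=0$, the only other TJE pairs are
\begin{equation}\label{E:KS}
p_1=f+cg,\qquad p_2=\pm(p_1+g),
\end{equation}
where $c\notin\Q$, $f\in\Q[x]$, $g$ is integer valued, and $1,f,g$ are linearly independent. They asked for an extension to $\ell\ge3$ (Problem 1), to nonzero constant terms (Question 2), to Hardy fields (Question 1), and to joint ergodicity (Question 3 and Problem 2). These are the subject of the present article.

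More recently, Donoso, Koutsogiannis, Kuca, Sun and Tsinas \cite{DKKST} showed that real polynomials are jointly ergodic for a given system of commuting transformations exactly when certain product and difference sequences are ergodic. For our problem this still leaves one to decide when the Weyl sums of $[p_1(n)],\dots,[p_\ell(n)]$ vanish. See \cite{Ku} for a survey of the area.

\subsection{A characterization for any number of polynomials}
Call $t\in\R^\ell\setminus\Z^\ell$ \emph{admissible} if every integer combination of $t_1,\dots,t_\ell$ that is rational is an integer. For $t\in R$ put $q_t=t\cdot(p-p(0))\in\Q[x]$. Let
\[K=R\cap\Q^\ell,\qquad H=K^\perp\subseteq\R^\ell,\qquad d=\dim H.\]
For $b\in\R^\ell$, the affine spaces $b+m+H$, $m\in\Z^\ell$, cut finitely many convex pieces out of $[0,1)^\ell$. The closures of the $d$-dimensional pieces are disjoint polytopes, and we write $\V(b)$ for the set of all their vertices. The set $\V(p(r))$ is periodic in $r\in\Z$.

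Given a vertex $v$, triangulate the tangent cone at $v$ into simplicial cones generated by edges $h_1,\dots,h_d$, and put
\[c_v(t)=\sum\frac{|\det(h_1,\dots,h_d)|}{(t\cdot h_1)\cdots(t\cdot h_d)}.\]
Determinants are taken with respect to the lattice $H\cap\Z^\ell$, and $c_v=1$ if $d=0$. Fix $\xi\in\Q^\ell$ orthogonal to none of the edges that occur, and for $0\le j\le d$ let
\[C_{v,j}(t)=(\xi\cdot v)^j\times\big(\text{the coefficient of }z^{-j}\text{ in the Laurent series of }c_v(t+z\xi)\text{ at }0\big).\]
If $t$ is orthogonal to no edge, then $C_{v,0}(t)=c_v(t)$ and the other $C_{v,j}(t)$ vanish.

\begin{main}\label{A}
Let $\ell\in\N$ and $p_1,\dots,p_\ell\in\R[x]$. The following are equivalent.
\begin{enumerate}[(i)]
\item $p$ is TJE.
\item For all $r\in\Z$, admissible $t\in R$, $\omega\in\T$ and $0\le j\le d$,
\begin{equation}\label{E:crit}
\sum_{v\in\V(p(r)):\ t\cdot v\equiv\omega}C_{v,j}(t)=0.
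\end{equation}
\item For the same $r,t,\omega,j$, the sum of $C_{v,j}(s)$ over the vertices in \eqref{E:crit} vanishes for every $s\in R$ that is orthogonal to the same edges as $t$.
\end{enumerate}
Similarly, $p$ is JE if and only if, for all admissible $t\in R$, $\omega\in\T$ and $0\le j\le d$, the periodic sequence
\begin{equation}\label{E:critJE}
r\longmapsto\sum_{v\in\V(p(r)):\ t\cdot v-q_t(r)\equiv\omega}C_{v,j}(t)
\end{equation}
has mean zero. There is an algorithm which, given polynomials with real algebraic coefficients, decides whether they are TJE.
\end{main}

Only finitely many different identities of rational functions appear in (iii), since each is specified by a set of vertices, a set of edges and $j$.

\subsection{Explicit characterizations}
For at most three polynomials the TJE tuples can be listed.

\begin{main}\label{B}
Let $\ell\in\{2,3\}$ and $p_1,\dots,p_\ell\in\R[x]$. Then $p$ is TJE if and only if it is independent or, after permuting the $p_i$ and changing their signs, one of the following holds. For $\ell=2$ only (i) applies, with $p_3$ omitted.
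\begin{enumerate}[(i)]
\item $p_2-p_1$ is integer valued and $(p_1,p_2-p_1,p_3)$ is independent.
\item $p_2-p_1$ and $p_3-p_1$ are integer valued and $(p_1,p_2-p_1,p_3-p_1)$ is independent.
\item $p_2-p_1-\frac12$ and $p_3-2p_1$ are integer valued and $(p_1,p_2,p_3-p_1-p_2)$ is independent.
\item $R=\Q k+\Q t$, where $k_1,k_2,k_3$ are nonzero integers, $k\cdot p$ is integer valued, and $t_i=k_i(\theta+n_i)$ with $\theta\notin\Q$ and distinct integers $n_i$ such that the three numbers $k_ik_j(n_i-n_j)$, $i<j$, have greatest common divisor $1$.
\end{enumerate}
\end{main}

Thus two polynomials with arbitrary constant terms are TJE exactly when they are independent or of the form \eqref{E:KS} with $f\in\Q[x]+\R$. Case (iii) comes from Hermite's identity $[2y]=[y]+[y+\frac12]$. Case (iv) is not explained by any linear identity between integer parts.

\begin{example}
For $\theta\notin\Q$, let $p_3=x^3+\sqrt2x^4$, $p_2=p_3+x^2-\theta x$ and $p_1=x-p_2-p_3$. Then (iv) holds with $k=(1,1,1)$ and $t=(\theta,\theta+1,\theta-1)$.
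\end{example}

Next we list the JE pairs.

\begin{main}\label{C}
A pair $p_1,p_2\in\R[x]$ is JE if and only if it is independent or the following holds. There are $\theta\notin\Q$ and $k,m\in\Z^2$ with $\kappa:=k_1k_2\ne0$ and $m_1k_2-m_2k_1=1$ such that
\[g:=k\cdot p\in\Q[x],\qquad f:=m\cdot p+\theta g\in\Q[x]+\R,\]
the polynomials $1,f,g$ are linearly independent, and the complete exponential sums $S(u,w)=\E_n\,e(uf(n)+wg(n))$ satisfy, for all $u\in\Z$ and $w\in\Q$,
\begin{equation}\label{E:S}
S(u,w)=0\ \text{ if }\kappa\nmid u,\qquad S(u,w)=S(u,w+u/\kappa)\ \text{ if }\kappa\mid u.
\end{equation}
In particular, for $c\notin\Q$, the pair $cx^2+\frac x4$, $(c+\frac12)x^2+\frac x4$ is JE but not TJE.
\end{main}

The last assertion answers \cite[Question 3]{KS} in the negative. Our next result explains why Theorem~\ref{A}, unlike Theorem~\ref{B}, involves nonlinear equations.

\begin{main}\label{D}
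For every nonzero $P\in\Z[x_1,\dots,x_m]$ there are $\ell\in\N$ and $p^{(0)},\dots,p^{(m)}\in\R[x]^\ell$, all vanishing at $0$, such that for all irrational $\theta_1,\dots,\theta_m$,
\[p^{(0)}+\theta_1p^{(1)}+\dots+\theta_mp^{(m)}\ \text{ is TJE}\iff P(\theta_1,\dots,\theta_m)=0.\]
For $P=x_1^2-x_1-1$ one can take $\ell=5$.
\end{main}

For $m=1$ these families have $R=K+\Q(t'+\theta_1t'')$, where $K,t',t''$ are rational and do not depend on $\theta_1$. Conditions like those of Theorem~\ref{B} cannot tell one irrational $\theta_1$ from another, so they no longer suffice when $\ell=5$.

\subsection{Hardy field iterates}
As in \cite{Ts}, let $\mathcal H$ be a Hardy field that contains the logarithmico-exponential functions and is closed under composition and compositional inversion, when these are defined. For $a_1,\dots,a_\ell\in\mathcal H$ of polynomial growth, put
\[R=\{t\in\R^\ell: t\cdot a\in\Q[x]+O(\log x)\},\qquad K=\{k\in\Q^\ell:k\cdot a\in\Q[x]+O(1)\},\]
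and again $H=K^\perp$, $d=\dim H$. For $t\in R$, let $q_t\in\Q[x]$ be given by $q_t(0)=0$ and $t\cdot a-q_t=O(\log x)$. Choose $q\in(\Q[x]+\R)^\ell$ with $k\cdot(a-q)\to0$ for all $k\in K$. The cosets $q(r)+H$ do not depend on this choice. For $a=p$ we recover the earlier $R$, $K$ and $q_t$, and $q(r)+H=p(r)+H$.

\begin{main}\label{E}
For all $a_1,\dots,a_\ell\in\mathcal H$ of polynomial growth, $a$ is TJE if and only if condition (ii), or equivalently (iii), of Theorem~\ref{A} holds with $\V(q(r))$ in place of $\V(p(r))$. The criterion \eqref{E:critJE} for JE holds with the same change, provided that
\begin{equation}\label{E:hyp}
\text{each $a_i$ is either a polynomial or lies outside }\Q[x]+O(\log x).
\end{equation}
\end{main}

Polynomials, and sums of a polynomial and a tempered function, satisfy \eqref{E:hyp}.

\subsection{Remaining questions}
We do not settle the following.

\begin{question}
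Is JE decidable for polynomials with algebraic coefficients? What is the criterion for JE of Hardy field functions when \eqref{E:hyp} fails?
\end{question}

\begin{question}
Is there a list like that of Theorem~\ref{B} for $\ell=4$?
\end{question}

\subsection{Strategy and organization of the paper}
Section~\ref{S2} reduces the problem to the vanishing of exponential integrals over subtori, as is done for pairs in \cite{KS}. In Section~\ref{S3} we evaluate these integrals by Brion's formula and prove Theorems~\ref{A} and~\ref{E}. That the vanishing of a Fourier transform on a lattice forces cancellation among congruent faces is familiar from the theory of multi-tilings; see Lev and Liu \cite{LL}. Related integrals and lattice sums are computed by Brion and Vergne \cite{BV} and by Komori, Matsumoto and Tsumura \cite{KMT}. Sections~\ref{S4} and~\ref{S5} contain the proofs of Theorems~\ref{B} and~\ref{C}, and the appendix constructs the families of Theorem~\ref{D}.

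\subsection*{Notation}
We write $\T=\R/\Z$, $e(y)=e^{2\pi iy}$ and $\psi(s)=\int_0^1e(-sy)\,dy$. Thus $\psi(s)=0$ exactly when $s$ is a nonzero integer. Integer and fractional parts of vectors are taken coordinatewise, and $e_1,\dots,e_\ell$ is the standard basis. The symbol $\E_n$ denotes the Ces\`aro limit. A \emph{retraction} is a $\Q$-linear map $\lambda:\R\to\Q$ with $\lambda(1)=1$; it acts on vectors coordinatewise.

We often use \emph{independence of characters}: distinct characters of $\Z^\rho$ are linearly independent over the polynomials, and for $\rho=1$ this remains true on any half-line.

\section{Reduction to integrals over subtori}\label{S2}

Throughout this section $a_1,\dots,a_\ell\in\mathcal H$ have polynomial growth. By l'H\^opital's rule, if $f\in\mathcal H$ is $O(\log x)$, then $f'=O(1/x)$.

\subsection{Reduction to Weyl sums}
We use the following known results.

\begin{theorem}\label{T:known}
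\begin{enumerate}[(i)]
\item \cite[Theorem 1.1]{F} Integer sequences $u=(u_1,\dots,u_\ell)$ are jointly ergodic for an ergodic system if both of the following hold. First, for some $s$, the averages \eqref{E:av} tend to $0$ whenever one of the $f_i$ has vanishing Host--Kra seminorm of order $s$. Second, $\E_n\,e(t\cdot u(n))=0$ whenever $t\notin\Z^\ell$ and all the $e(t_i)$ are eigenvalues.
\item \cite[Proposition 3.1]{Ts} The first condition holds for $u=[a]$ in every system if none of the functions $a_i$ and $a_i-a_j$, $i\ne j$, is $O(\log x)$.
\item \cite[Theorem 1.3]{Bo} If $f\in\mathcal H$ has polynomial growth and $f\notin\Q[x]+O(\log x)$, then $(f(n))_n$ is equidistributed modulo $1$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L:adm}
For $t\in\R^\ell\setminus\Z^\ell$ the following are equivalent: $t$ is admissible; $\lambda(t)\in\Z^\ell$ for some retraction $\lambda$; the $e(t_i)$ are eigenvalues of one totally ergodic system.
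\end{lemma}

\begin{proof}
Admissibility says that the $t_i$ generate a torsion-free subgroup of $\T$, and this follows from either of the other two conditions. Conversely, if $t$ is admissible, then the group generated by $1,t_1,\dots,t_\ell$ has a basis $1,\theta_1,\dots,\theta_s$. Take $\lambda$ vanishing at the $\theta_i$, and the rotation of $\T^s$ by $(\theta_1,\dots,\theta_s)$.
\end{proof}

Hence admissibility is preserved by $\mathrm{GL}_\ell(\Z)$, by integer translations and by multiplication by nonzero integers. Every $t\notin\Q^\ell$ has an admissible integer multiple.

\begin{proposition}\label{P:weyl}
The tuple $a$ is JE if and only if $\E_n\,e(t\cdot[a(n)])=0$ for all admissible $t$. In that case no nontrivial real combination of the $a_i$ is $O(\log x)$, and $\dim_\Q R\le\ell$.
\end{proposition}

\begin{proof}
Necessity follows by taking eigenfunctions in \eqref{E:av}. Assume that the means vanish, and suppose that $v\cdot a=O(\log x)$ with $v\ne0$. Then the oscillation of $v\cdot[a(n)]$ on $[N,2N]$ is bounded uniformly in $N$. For all but countably many $\varepsilon>0$, the number $1$ is not a rational combination of the $\varepsilon v_i$, so $\varepsilon v$ is admissible. For small such $\varepsilon$, the averages of $e(\varepsilon v\cdot[a(n)])$ over $[N,2N]$ have modulus at least $1/2$, a contradiction. So Theorem~\ref{T:known}(i),(ii) apply, and $a$ is JE.

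It also follows that $t\mapsto q_t$ is injective on $R$. Rational polynomials that are linearly independent over $\Q$ remain so over $\R$. Hence the same is true of vectors in $R$, and $\dim_\Q R\le\ell$.
\end{proof}

\subsection{The integral criterion}
Let $Y\subseteq\T^\ell$ be the image of $H$, a subtorus with Haar probability measure $dy$. Put
\[F_b(t)=\int_Ye(-t\cdot\{b+y\})\,dy,\qquad M(t)=\E_r\,e(q_t(r))F_{q(r)}(t)\quad(t\in R).\]

\begin{proposition}\label{P:int}
The tuple $a$ is TJE if and only if $F_{q(r)}(t)=0$ for all $r\in\Z$ and all admissible $t\in R$. Under \eqref{E:hyp}, it is JE if and only if $M(t)=0$ for all admissible $t\in R$.
\end{proposition}

Let $K_1=R\cap\Q^\ell\supseteq K$, and let $Y_1\subseteq Y$ be the image of $K_1^\perp$. Choose $q^0\in\Q[x]^\ell$ with $k\cdot q^0=q_k$ for all $k\in K_1$. Let $b(x)$ be the orthogonal projection of $a(x)-q^0(x)$ to the real span of $K_1$. Then $b=O(\log x)$ and $a\equiv q^0+b$ modulo $Y_1$. For $k\in K_1$, the function $k\cdot b$ is bounded, and then convergent, exactly when $k\in K$. Choose $b_0$ with $k\cdot b\to k\cdot b_0$ for all $k\in K$. We may take $q=q^0+b_0$. For polynomials, $Y_1=Y$ and $b$ is constant.

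\begin{lemma}\label{L:lim}
Along any arithmetic progression, the set of limit points of $b(n)$ in $\T^\ell/Y_1$ is $(b_0+Y)/Y_1$.
\end{lemma}

\begin{proof}
Extend a basis of $K\cap\Z^\ell$ to a basis of $K_1\cap\Z^\ell$, and use it as coordinates on $\T^\ell/Y_1$. The first coordinates of $b$ converge to those of $b_0$. The remaining ones, say $f_1,\dots,f_s$, have no bounded nontrivial integer combination. Since $b'\to0$, it suffices to show that every tail of the curve $(f_1,\dots,f_s)$ is dense in $\T^s$.

If $s\ge1$, let $u\to+\infty$ have the slowest growth among the unbounded real combinations of the $f_i$. For a nontrivial integer combination $f$, the ratio $u'/f'$ is eventually monotone and bounded. Integration by parts gives $\int^Xe(f)u'\,dx=O(1)$. By Weyl's criterion, the curve is equidistributed with respect to $du$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:int}]
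Call a bounded sequence \emph{slow} if its variation on $[N,2N]$ is bounded uniformly in $N$. By summation by parts, multiplying a bounded sequence by a slow unimodular one does not affect whether it has mean zero.

Fix an admissible $t$. Let $I=\{i:e_i\in R\}$ and write $e(-t\cdot\{y\})=\phi_0(y)\phi_1(y)$, where $\phi_0$ collects the factors with $i\in I$. The function $\phi_0$ is $Y_1$-invariant. Each coordinate $i\notin I$ is uniformly distributed on every coset of $Y_1$, so
\[G(y)=\int_{Y_1}\phi_1(y+h)\,dh\]
is Lipschitz. Let $W$ be any common period modulo $1$ of $q^0$ and, if $t\in R$, of $q_t$. For $i\in I$ we have $a_i=q^0_i+b_i$, with $b_i$ eventually monotone and $b_i'=O(1/x)$. Hence $\phi_0(a(n))$ is slow on each residue class modulo $W$.

\medskip\noindent\textbf{Step 1. Removing the equidistributed part.}
We have
\[e(t\cdot[a(n)])=e(t\cdot a(n))\,\phi_0(a(n))\,\phi_1(a(n)).\]
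Replace each factor of $\phi_1$ by a Fej\'er mean. The sequences $a_i(n)$, $i\notin I$, are equidistributed along all progressions by Theorem~\ref{T:known}(iii), so the error is arbitrarily small on average. Likewise, the $Y_1$-average of the resulting trigonometric polynomial is uniformly close to $G$.

By Theorem~\ref{T:known}(iii) again, a frequency $k$ with $t+k\notin R$ contributes a sequence of mean zero on each residue class. So if $t+\Z^\ell$ misses $R$, then $e(t\cdot[a(n)])$ has mean zero along every progression. Otherwise, translating $t$, we may assume that $t\in R$. The remaining frequencies are then those in $K_1$, and their terms add up to the $Y_1$-average. Also $e(t\cdot a(n)-q_t(n))$ is slow. Therefore, for the purpose of having mean zero on $\N$ or on a residue class modulo $W$, we may replace $e(t\cdot[a(n)])$ by
\begin{equation}\label{E:model}
e(q_t(n))\,\phi_0(a(n))\,G(q^0(n)+b(n)).
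\end{equation}

\medskip\noindent\textbf{Step 2. Total joint ergodicity.}
On the class $n\equiv r\pmod W$, the first two factors of \eqref{E:model} can be dropped. The last has increments $O(1/n)$, so by Hardy's Tauberian theorem it has mean zero if and only if it tends to zero. By Lemma~\ref{L:lim}, this means that $G$, or equivalently $\phi_0G$, vanishes almost everywhere on $q(r)+Y$.

Now $\phi_0G$ is the $Y_1$-average of $e(-t\cdot\{y\})$. On $q(r)+Y$ it has only frequencies $k\in K_1\cap\Z^\ell$, with coefficients $F_{q(r)}(t+k)$. The vectors $t+k$ are again admissible and lie in $R$. Every progression splits into residue classes modulo a suitable $W$, so the first assertion follows from Proposition~\ref{P:weyl}, applied to the tuples $a(W'x+r')$.

\medskip\noindent\textbf{Step 3. Joint ergodicity.}
Under \eqref{E:hyp}, we have $e_i\in K$ and $a_i=q_i$ for $i\in I$. So $\phi_0(a(n))=\phi_0(q(n))$, and $\phi_0$ is constant on each coset $q(r)+Y$. The average of \eqref{E:model} over $W$ consecutive integers starting at $n$ is $\Psi(b(n))+O(1/n)$, where
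\[\Psi(y)=\E_r\,e(q_t(r))\,\phi_0(q(r))\,G(q^0(r)+y)\]
is Lipschitz and $Y_1$-invariant. As in Step 2, the mean is zero if and only if $\Psi$ vanishes on $b_0+Y$. Its Fourier coefficient there at $k\in K_1\cap\Z^\ell$ is
\[\E_r\,e(q_t(r)+k\cdot q^0(r))F_{q(r)}(t+k)=M(t+k).\qedhere\]
\end{proof}

\section{Characterizing total joint ergodicity for any number of terms}\label{S3}

\subsection{A vertex formula}
Brion's formula (\cite{Br}, and \cite{Ba} for real polytopes) states that, for a $d$-dimensional polytope $\Pi$ parallel to $H$ and $s\in\mathbb C^\ell$ orthogonal to none of its edges,
\[\int_\Pi e^{-s\cdot y}\,dy=\sum_{v\text{ vertex of }\Pi}e^{-s\cdot v}c_v(s).\]
Here $H\cap\Z^\ell$ has covolume $1$. The map $y\mapsto\{y\}$ carries the Haar measure of $b+Y$ to the sum of these Lebesgue measures on the polytopes that define $\V(b)$. Sum over the polytopes, put $s=2\pi it+z\xi$, and take the constant term in $z$. Since $c_v$ is homogeneous of degree $-d$, we obtain
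\begin{equation}\label{E:vertex}
F_b(t)=\sum_{j=0}^d\frac{(-1)^j}{j!}(2\pi i)^{j-d}\sum_{v\in\V(b)}C_{v,j}(t)\,e(-t\cdot v)\qquad(t\in\R^\ell),
\end{equation}
where $C_{v,j}$ is homogeneous of degree $j-d$.

\subsection{The criteria in Theorems \ref{A} and \ref{E}}
It suffices to treat the setting of Theorem~\ref{E}. Clearly (iii) implies (ii), and (ii) implies (i) by \eqref{E:vertex} and Proposition~\ref{P:int}.

Assume (i), and fix $r$ and an admissible $t\in R$. Let $U$ be the space of $s\in R$ orthogonal to all the edges that are orthogonal to $t$. Let $U^\circ$ consist of those $s\in U$ that are orthogonal to no other edge. By Proposition~\ref{P:weyl}, $U$ has finite dimension $\rho$ over $\Q$. On $U^\circ$, each $C_{v,j}$ is a homogeneous rational function of the coordinates in $U$, and its denominator does not vanish there.

Choose a retraction with $\lambda(t)\in\Z^\ell$, and a subgroup $\Gamma\cong\Z^\rho$ of $U$ with $t\in\Gamma$ and $\lambda(\Gamma)\subseteq\Z^\ell$. All vectors of $\Gamma\setminus\Q^\ell$ are admissible, so $F_{q(r)}$ vanishes on them. The set $(U\setminus U^\circ)\cup(U\cap\Q^\ell)$ is a finite union of proper subspaces of $U$. Multiply \eqref{E:vertex} by a homogeneous polynomial that clears the denominators, and by a nonzero homogeneous polynomial that vanishes on this set. We obtain an exponential polynomial that vanishes on all of $\Gamma$.

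Group the vertices according to the character $s\mapsto e(-s\cdot v)$ of $\Gamma$. By independence of characters, each group contributes zero. Separating homogeneous components, we see that for each $j$ the sum of $C_{v,j}$ over a group vanishes identically on $U^\circ$. Since $t\in\Gamma$, the set of vertices with $t\cdot v\equiv\omega$ is a union of groups. This proves (iii).

For joint ergodicity, \eqref{E:vertex} gives
\[M(nt)=\sum_{j=0}^d\frac{(-1)^j}{j!}(2\pi in)^{j-d}\,\E_r\sum_{v\in\V(q(r))}C_{v,j}(t)\,e\big(-n(t\cdot v-q_t(r))\big).\]
This vanishes for all $n\in\N$ if and only if all the sequences \eqref{E:critJE} have mean zero. Since positive integer multiples of admissible vectors are admissible, Proposition~\ref{P:int} completes the proof.\qed

\subsection{The algorithm in Theorem \ref{A}}
Let the coefficients of $p$ lie in a real number field $L$ with basis $1,\theta_1,\dots,\theta_s$ over $\Q$. If $1,p_1,\dots,p_\ell$ are linearly dependent, then $p$ is not TJE. Otherwise $R\subseteq L^\ell$, and we can compute $R$, the finitely many sets $\V(p(r))$, the finitely many spaces $U$, and the rational functions $C_{v,j}$ on each $U^\circ$.

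Call a set of vertices \emph{null} on $U$ if the sum of $C_{v,j}$ over it vanishes on $U^\circ$ for every $j$. This is a checkable identity, and disjoint unions of null sets are null. So (iii) fails if and only if there are $r$, a space $U\not\subseteq\Q^\ell$, and a partition of $\V(p(r))$ with a block that is not null on $U$, such that
\begin{equation}\label{E:exist}
\text{some admissible $t\in U^\circ$ has $t\cdot(v-v')\notin\Z$ for all $v,v'$ in different blocks.}
\end{equation}
There are finitely many choices, so it remains to decide \eqref{E:exist}.

Parametrize $U$ as $t=A_0u+\sum_\nu\theta_\nu A_\nu u$, with $u\in\Q^\rho$ and integer matrices $A_\nu$. Let $\varphi_1,\dots,\varphi_N$ be those of the forms $u\mapsto t\cdot(v-v')$ in \eqref{E:exist} that take only rational values. Each of the other forms is irrational outside a proper subspace. We claim that \eqref{E:exist} is equivalent to the solvability, in $u\in\Q^\rho$ and $w\in\Q^s$, of
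\begin{equation}\label{E:sys}
A_0u+\sum_\nu w_\nu A_\nu u\in\Z^\ell,\qquad\varphi_j(u)\notin\Z\quad(1\le j\le N).
\end{equation}
Indeed, $w_\nu$ stands for $\lambda(\theta_\nu)$ in Lemma~\ref{L:adm}. All the conditions that we have dropped hold when $u$ avoids finitely many proper subspaces. This can be arranged, because a solution remains a solution after adding to $u$ any element of $D\Z^\rho$, for a suitable $D\in\N$.

For $J\subseteq\{1,\dots,N\}$, let $\mathcal P_J$ be the set of primes $\mathfrak p$ for which there are $u,w$ over $\Q_{\mathfrak p}$ with $A_0u+\sum_\nu w_\nu A_\nu u\in\Z_{\mathfrak p}^\ell$ and $\varphi_j(u)\notin\Z_{\mathfrak p}$ for all $j\in J$. Then \eqref{E:sys} is solvable if and only if $\{1,\dots,N\}$ can be partitioned into sets $J$ that admit distinct primes $\mathfrak p_J\in\mathcal P_J$. For necessity, assign to each $j$ a prime dividing the denominator of $\varphi_j(u)$. For sufficiency, note that the local conditions are open. By the Chinese remainder theorem there are rational $u,w$ that are close to the local solutions at the primes $\mathfrak p_J$ and integral at all other primes.

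Ax \cite{Ax} proved that one can decide whether a first-order sentence about valued fields holds in $\Q_{\mathfrak p}$ for all primes $\mathfrak p$. Having a given residue characteristic is a first-order property. So we can decide whether a given prime lies in $\mathcal P_J$, and whether $\mathcal P_J$ is contained in a given finite set. We can therefore list $\min(N,|\mathcal P_J|)$ elements of each $\mathcal P_J$, which is enough to decide whether distinct representatives exist.\qed

\section{Total joint ergodicity for two and three terms}\label{S4}

From now on the iterates are polynomials, and we use Proposition~\ref{P:int} with the cosets $p(r)+Y$.

\subsection{Integrals over subtori of codimension at most one}
Suppose that $K=\Q k$, where $k\in\Z^\ell$ is primitive and its support $J$ has at least two elements. Every coordinate is then uniformly distributed on $b+Y$. Expanding each factor of $e(-t\cdot\{y\})$ by Fej\'er's theorem gives the absolutely convergent series
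\begin{equation}\label{E:series}
F_b(t)=\sum_{j\in\Z}e(jk\cdot b)\prod_{i=1}^\ell\psi(t_i+jk_i).
\end{equation}
Let $\beta=\{k\cdot b\}$ and $\gamma_\beta(\tau)=e(-\beta\tau)/(1-e(-\tau))$. By the Fourier series of $e(-\tau\{y\})$, the symmetric sum $\sum_je(j\beta)/(\tau+j)$ equals $2\pi i\gamma_\beta(\tau)$, up to an additive constant when $\beta=0$. Hence, if the \emph{nodes} $\tau_i=t_i/k_i$, $i\in J$, are irrational, and the other coordinates of $t$ are irrational or zero, then
\begin{equation}\label{E:dd}
F_b(t)=A(t)\,\gamma_\beta[\tau_i:i\in J].
\end{equation}
Here the brackets denote the divided difference, and $A(t)\ne0$ does not depend on $b$.

Suppose next that $\dim K\le1$, that all coordinates of $t$ are irrational or zero, and that \eqref{E:dd} does not apply. Then either $K=\{0\}$, or $K=\Q e_i$, or some node is zero. In the last case only $j=0$ contributes to \eqref{E:series}. In all three cases
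\begin{equation}\label{E:triv}
F_b(nt)=B(n)\,e(-n\omega_b)\qquad(n\in\N),
\end{equation}
where $\omega_b\in\R$, and $B(n)\neq0$ is a product of values $\psi(nt_i)$ that does not depend on $b$.

\begin{lemma}\label{L:sets}
Suppose that $\sum_ic_i1_{Z_i}=0$, where there are one, two or three terms, the sets $Z_i$ are nonempty and the $c_i$ are nonzero. Then there are at least two terms. Either all the sets coincide, or one of three sets is the disjoint union of the other two and $|c_1|=|c_2|=|c_3|$.
\end{lemma}

\begin{proof}
Every point of the union lies in at least two sets, which settles the case of at most two terms. Suppose there are three. If some point lies in all three sets, then $c_1+c_2+c_3=0$, so no point lies in exactly two and the sets coincide. Otherwise each nonempty intersection $Z_i\cap Z_j$ gives $c_i=-c_j$. These equations cannot hold for all three pairs, and at least two pairs are needed to cover the three sets.
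\end{proof}

\begin{lemma}\label{L:dd}
Let $|J|\in\{2,3\}$, let $\tau_i$, $i\in J$, be irrational, and let $0\le\beta<1$. Then $\gamma_\beta[n\tau_i:i\in J]=0$ for all $n\in\N$ if and only if the $\tau_i$ are distinct and all the numbers $\tau_i-\tau_j$ and $\beta(\tau_i-\tau_j)$ are integers.
\end{lemma}

\begin{proof}
Under the stated conditions $\gamma_\beta$ takes the same value at the distinct points $n\tau_i$, so the divided difference is zero.

Conversely, suppose that it always vanishes. If a node $\tau$ is repeated, clear denominators and consider the highest power of $n$. Independence of characters shows that $\gamma_\beta'(n\tau)=0$ for all $n$, or $\gamma_\beta''(n\tau)=0$ for all $n$. This is impossible, since both derivatives tend to infinity near the integers.

So the nodes are distinct, and $\sum_ic_i\gamma_\beta(n\tau_i)=0$, where the real numbers $c_i=\prod_{j\ne i}(\tau_i-\tau_j)^{-1}$ have sum zero. Clearing denominators and using independence of characters, we get
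\[\sum_ic_i\,\delta_{\beta\tau_i}\prod_{j\ne i}(1-\delta_{\tau_j})=0\]
in the group ring of $\T$, whose basis elements we denote by $\delta_\omega$.

Choose a homomorphism $\eta:\T\to\R$ with all $\eta(\tau_i)\ne0$, and let $\epsilon_i$ be the sign of $\eta(\tau_i)$. Consider the ring of formal sums that have finitely many terms in each set $\{\eta\le C\}$. There $1-\delta_{\tau_i}$ has inverse $\sum_{j\ge0}\delta_{j\tau_i}$ if $\epsilon_i=1$, and $-\sum_{j<0}\delta_{j\tau_i}$ if $\epsilon_i=-1$. Thus $\sum_i\epsilon_ic_i1_{Z_i}=0$, where $Z_i\subseteq\T$ consists of the points $(\beta+j)\tau_i$ with $j\ge0$ or $j<0$, respectively.

Three nonzero reals with sum zero cannot have the same modulus. By Lemma~\ref{L:sets}, the $Z_i$ therefore coincide, and $\sum_i\epsilon_ic_i=0$. No proper nonempty subsum of the $c_i$ vanishes, so the signs agree; replacing $\eta$ by $-\eta$ if necessary, they equal $1$. The two points of $Z_i$ at which $\eta$ is smallest are $\beta\tau_i$ and $(\beta+1)\tau_i$. Modulo $1$, these are therefore independent of $i$.
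\end{proof}

\subsection{Proof of Theorem \ref{B}}
Replacing $p_i$ by $-p_i$ and $t_i$ by $-t_i$ multiplies $F_{p(r)}(t)$ by a unimodular constant. So sign changes preserve TJE, and they clearly preserve independence. Also, if $[p'(n)]=A[p(n)]$ for some $A\in\mathrm{GL}_\ell(\Z)$, then Proposition~\ref{P:weyl} shows that $p'$ is TJE exactly when $p$ is.

\subsubsection{Sufficiency}
Independent tuples are TJE by \cite[Theorem A]{KS}. In cases (i) and (ii), the independent tuple in the statement is related to $p$ by such a matrix $A$. In case (iii) the same is true of $(p_1,p_2,p_3-p_1-p_2+\frac12)$, by Hermite's identity.

In case (iv), $K=\Q k$ and $k$ is primitive. The cross product $k\times t$ has entries $\pm k_ik_j(n_i-n_j)$, so it is a primitive integer vector. If $ut+wk\in R$ is admissible, then $u\ne0$ and $u(k\times t)\in\Z^3$, whence $u\in\Z$. The nodes $u\theta+w+un_i$ are thus distinct and congruent modulo $1$, and $\beta=0$ for every $r$. Now apply \eqref{E:dd} and Lemma~\ref{L:dd}.

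\subsubsection{Necessity}
Let $p$ be TJE and not independent. We claim that, after a permutation and sign changes, one of the following holds:
\begin{enumerate}[(a)]
\item $p_1\notin\Q[x]+\R$, and $p_2-p_1$ is integer valued;
\item $p_1\notin\Q[x]+\R$, and $p_2-p_1-\frac12$ and $p_3-2p_1$ are integer valued;
\item condition (iv).
\end{enumerate}
Take a nonzero $t\in R$ whose coordinates are irrational or zero. We may multiply it by nonzero rationals. Since $t\notin K$ and $\dim_\Q R\le\ell$, we have $\dim K\le\ell-1$. By \eqref{E:triv}, applied to an admissible multiple of $t$, we have $K\ne\{0\}$.

\medskip\noindent\textbf{Case 1. $\dim K=\ell-1$.}
Write $H=\R h$ with $h\in\Z^\ell$ primitive. After sign changes, all $h_i\ge0$.

No retraction $\lambda$ vanishes at a nonzero $s\in R$. Otherwise all the vectors $s/N$ would be admissible, whereas $F_b(s/N)\to1$. Applying this to $t-\lambda(t)$, we see that $\lambda(t)\notin K$, that is, $\lambda(t\cdot h)\ne0$, for every $\lambda$. So $t\cdot h$ is a nonzero rational, and we may assume that $t\cdot h=1$.

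Write $t=m+\sum_\nu\theta_\nu w^{(\nu)}$, where $1,\theta_1,\dots,\theta_s$ are rationally independent and $m,w^{(\nu)}\in\Q^\ell$. Then $m\cdot h=1$ and $w^{(\nu)}\in K$. Some $t_i$ with $h_i\ne0$ is nonzero, hence irrational. So for one of the vectors $w=w^{(\nu)}$, the set $I=\{i:w_ih_i\ne0\}$ is nonempty.

Choose $m'\in\Z^\ell$ with $m'\cdot h=1$, so that $m'-m\in K$. For $n\in\Z\setminus\{0\}$ and $\varepsilon_\nu\in\Q$, the vector $nm'+\sum_\nu(n\theta_\nu+\varepsilon_\nu)w^{(\nu)}$ lies in $R$ and is admissible. By continuity, $F_b(nm'+\alpha w)=0$ for all $\alpha\in\R$ and $b=p(r)$. In other words,
\[\int_0^1e(-ny)\,e(-\alpha w\cdot\{b+yh\})\,dy=0\qquad(n\ne0).\]
Taking $\alpha$ small, we find that $w\cdot\{b+yh\}$ is almost everywhere constant in $y$. Its jumps must cancel, so
\[\sum_{i\in I}w_i1_{Z_i}=0,\qquad\text{where }Z_i=\{y\in\T:b_i+h_iy\in\Z\}\]
is a coset of the subgroup of order $h_i$.

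We apply Lemma~\ref{L:sets}. If the sets coincide, then the $h_i$, $i\in I$, are equal and the $b_i$, $i\in I$, are congruent modulo $1$. If $Z_3$ is the disjoint union of $Z_1$ and $Z_2$, then $h_3=h_1+h_2$ is divisible by $h_1$ and $h_2$. In that case $h=(1,1,2)$, $b_2\equiv b_1+\frac12$ and $b_3\equiv2b_1$. Which alternative occurs is determined by $h$ and $I$, so it is the same for all $r$. Since $p_i\notin\Q[x]+\R$ when $h_i\ne0$, we obtain (a) or (b).

\medskip\noindent\textbf{Case 2. $\ell=3$ and $K=\Q k$, with $k$ primitive.}
By \eqref{E:triv}, the support $J$ of $k$ has at least two elements, and the nodes of $t$ are irrational. By Lemma~\ref{L:dd}, applied to an admissible multiple of $t$, they differ by nonzero rationals.

\medskip\noindent\textbf{Case 2.1. $J=\{1,2\}$.}
Rescale $t$ so that $t_1k_2-t_2k_1=k_1k_2(\tau_1-\tau_2)=1$. Choose a retraction with $\lambda(t_3)=0$. After adding a rational multiple of $k$ to $t$, we have $\lambda(t)\in\Z^3$, so $t$ is admissible. Lemma~\ref{L:dd} shows that $1/(k_1k_2)$ and $\{k\cdot p(r)\}/(k_1k_2)$ are integers for all $r$. This gives (a).

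\medskip\noindent\textbf{Case 2.2. $J=\{1,2,3\}$.}
Let $s\in R$. For all but finitely many $\varepsilon\in\Q$, the nodes of $t+\varepsilon s$ are irrational, so they have rational differences. Hence so do the nodes of $s$. If $s\notin K$, its nodes are therefore all irrational, and thus distinct by Lemma~\ref{L:dd}. So the map $R\to\Q$, $s\mapsto s_1/k_1-s_2/k_2$, has kernel $K$, and $R=\Q k+\Q t$.

Rescale $t$ so that the rational vector $k\times t$ is a primitive integer vector. Since $k$ is primitive, $k\times t=k\times m$ for some $m\in\Z^3$. Thus $t-m$ is an irrational multiple of $k$, and $t$ is admissible. By Lemma~\ref{L:dd}, $\tau_i=\theta+n_i$ with distinct integers $n_i$, and $\{k\cdot p(r)\}(n_i-n_j)\in\Z$ for all $r$. The numbers $k_ik_j(n_i-n_j)$ have greatest common divisor $1$, so $k\cdot p(r)\in\Z$. This is (c), and the claim is proved.

\medskip
To finish, note that in (b) and (c) no member of the tuple lies in $\Q[x]+\R$, and that in (a) at least two members do not.

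Suppose that (a) holds. Then $(p_1,p_2-p_1,p_3)$ is TJE. If it is independent, we have (i). Otherwise the claim applies to it, and only (a) is possible. So $\ell=3$ and, after changing the sign of $p_3$ if necessary, $p_3-p_1$ is integer valued. Now $(p_1,p_2-p_1,p_3-p_1)$ is TJE and has only one member outside $\Q[x]+\R$. By the claim it is independent, which is (ii).

Suppose that (b) holds. Then $(p_1,p_2,p_3-p_1-p_2+\frac12)$ is TJE, its last member is integer valued, and neither of $p_2\pm p_1$ is. By the claim it is independent, which is (iii).\qed

\medskip
For $\ell=2$, Case 1 has $h=(1,1)$ and gives $p_1+t_2(p_2-p_1)\in\Q[x]+\R$ with $t_2\notin\Q$. This is the form \eqref{E:KS} with $f\in\Q[x]+\R$. Conversely, every pair of that form satisfies (i), up to sign.

\section{Joint ergodicity for two terms}\label{S5}

In this section we prove Theorem~\ref{C}. Independent pairs are TJE, hence JE.

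\subsection{The shape of the pair}
Let $p$ be JE and not independent. Take a nonzero $t\in R$ whose coordinates are irrational or zero, and multiply it by an integer so that it is admissible and $q_t$ is integer valued. By Proposition~\ref{P:int},
\[\E_r\,F_{p(r)}(nt)=0\qquad(n\in\N).\]
We have $\dim K\le1$, since $\dim_\Q R\le2$. Formula \eqref{E:triv} cannot apply, as we could choose $n$ with the finitely many numbers $n\omega_{p(r)}$ all close to integers. So $K=\Q k$ with $k$ primitive and $\kappa=k_1k_2\ne0$, and the nodes are irrational. Put $g=k\cdot p$ and $\beta_r=\{g(r)\}$. Then $\E_r\gamma_{\beta_r}[n\tau_1,n\tau_2]=0$.

If $\tau_1=\tau_2$, we get a contradiction from
\[\gamma_\beta'(\tau)=-2\pi i\,e(-\beta\tau)\,\frac{\beta+(1-\beta)e(-\tau)}{(1-e(-\tau))^2}\]
by taking $n\tau_1$ and all $n\beta_r\tau_1$ close to integers. So $\tau_1\ne\tau_2$, and independence of characters gives
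\[(1-\delta_{\tau_2})\,\E_r\delta_{\beta_r\tau_1}=(1-\delta_{\tau_1})\,\E_r\delta_{\beta_r\tau_2}\]
in the group ring of $\T$. Regard both sides as finitely supported measures, and let $\eta:\R\to\R$ be any $\Q$-linear map vanishing on $\Q$. Integrating $\eta$ gives $\eta(\tau_1)=\eta(\tau_2)$. As $\eta$ is arbitrary, $\tau_1-\tau_2\in\Q$. Integrating $\eta^2$, and using $\beta_r-\beta_0\in\Q$, then gives
\[0=\eta(\tau_1)\,\E_r\,\eta(\beta_r(\tau_1-\tau_2))=(\tau_1-\tau_2)\,\eta(\tau_1)\,\eta(\beta_0).\]
Since $\tau_1\notin\Q$, this forces $\beta_0\in\Q$, so $g\in\Q[x]$.

Rescale $t$ so that $t_1k_2-t_2k_1=1$. For $m\in\Z^2$ with $m_1k_2-m_2k_1=1$, we have $t=m+\theta k$ with $\theta\notin\Q$. With $f=t\cdot p$, the polynomials $1,f,g$ are linearly independent by Proposition~\ref{P:weyl}. So $p$ has the shape described in the theorem.

\subsection{The exponential sums}
It remains to show that a pair of this shape is JE if and only if \eqref{E:S} holds. Let $t=m+\theta k$. Since $1,f,g$ are linearly independent, $R=\Q t+\Q k$. The admissible vectors of $R$ are the $ut+wk$ with $u\in\Z\setminus\{0\}$ and $w\in\Q$. The nodes of such a vector are $\alpha+u\rho_i$, where $\alpha=u\theta+w$, $\rho_i=m_i/k_i$ and $\rho_1-\rho_2=1/\kappa$.

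For each of the finitely many values $\beta$ of $\beta_r=\{g(r)\}$, put
\begin{align*}
S_\beta(u,w)&=\E_r\,1_{\beta_r=\beta}\,e(uf(r)+wg(r)),\\
\Delta_{\beta,u}(z)&=e(-u\beta\rho_1)\big(1-ze(-u\rho_2)\big)-e(-u\beta\rho_2)\big(1-ze(-u\rho_1)\big).
\end{align*}
By \eqref{E:dd}, $M(ut+wk)=0$ if and only if
\begin{equation}\label{E:Sb}
\sum_\beta S_\beta(u,w)\,e(-\beta\alpha)\,\Delta_{\beta,u}(e(-\alpha))=0.
\end{equation}
Replace $u$ by $u+Dn$, where $D$ is sufficiently divisible and $n$ is large. This multiplies all the $S_\beta$ by $e(Dnf(0))$, leaves $\Delta_{\beta,u}$ unchanged, and adds $Dn\theta$ to $\alpha$. The frequencies $D\theta\beta$ and $D\theta(\beta+1)$ are pairwise distinct modulo $1$. So \eqref{E:Sb} holds for all $u\ne0$ and $w$ if and only if each polynomial $S_\beta(u,w)\Delta_{\beta,u}(z)$ is zero.

Now $\Delta_{\beta,u}$ is the zero polynomial exactly when $u/\kappa$ and $u\beta/\kappa$ are both integers. Thus $p$ is JE if and only if $S_\beta(u,w)=0$ in all other cases. This is equivalent to \eqref{E:S}, because $S(u,w+j)=\sum_\beta e(j\beta)S_\beta(u,w)$ for all $j\in\Z$.

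Finally, let $p=(cx^2+\frac x4,(c+\frac12)x^2+\frac x4)$. Take $k=(-1,1)$, $m=(1,0)$ and $\theta=-2c$, so that $g=x^2/2$, $f=x/4$ and $\kappa=-1$. Then
\[S(u,w)-S(u,w-u)=\E_n\,e\Big(\frac{un}4+\frac{wn^2}2\Big)\Big(1-e\Big(-\frac{un^2}2\Big)\Big).\]
The summand vanishes unless $u$ and $n$ are both odd. It is therefore an odd periodic function of $n$, and $p$ is JE. On the other hand, $(1+2c,-2c)\in R$ and neither of $p_2\pm p_1$ is integer valued. By Theorem~\ref{B}, $p$ is not TJE.\qed

\section{Appendix: Algebraic conditions on the coefficients}

We prove Theorem~\ref{D}, starting with a way to prescribe $R$.

\begin{lemma}\label{L:real}
Let $K\subseteq\Q^\ell$ be a subspace and let $0\ne h\in\Q^\ell$ be orthogonal to $K$. For each $t\in\R^\ell\setminus\Q^\ell$ with $t\cdot h=1$ there is a tuple $p$, depending affinely on $t$, such that $p(0)=0$, $R=K+\Q t$, and $p(r)+Y=Y$ for all $r\in\Z$.
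\end{lemma}

\begin{proof}
Extend a basis $k^{(1)},\dots,k^{(s)}$ of $K\cap\Z^\ell$ to a rational basis $k^{(1)},\dots,k^{(\ell-1)}$ of $h^\perp$. Choose $p^*$ with $p^*(0)=0$ such that $k^{(i)}\cdot p^*$ equals $x^{2i}$ for $i\le s$, and $x^{2i}+\sqrt2x^{2i+1}$ for $i>s$. Put $p=p^*+(x-t\cdot p^*)h$. Then $k^{(i)}\cdot p=k^{(i)}\cdot p^*$ and $t\cdot p=x$. Since $t$ and the $k^{(i)}$ form a basis of $\R^\ell$, comparing coefficients gives $R=K+\Q t$, and so $R\cap\Q^\ell=K$. Finally, $k\cdot p$ is integer valued for every $k\in K\cap\Z^\ell$.
\end{proof}

In both constructions below, every admissible vector of $R$ has the form $nt+k$ with $n\in\Z\setminus\{0\}$ and $k\in K\cap\Z^\ell$. Note that $F_0(nt+k)=F_0(nt)$, and that some integer multiple of $t$ is admissible. So it suffices to show, for each $n\ne0$, that $F_0(nt)=0$ if and only if $P(\theta)=0$.

\subsection{Five polynomials}
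For $\theta\notin\Q$, apply the lemma with
\[K=\Q k,\quad k=(1,1,1,1,1),\quad t=(\theta,\theta+1,2\theta-2,2\theta,2\theta+2),\quad h=e_2-e_1.\]
If $s=ut+wk$ is admissible, then $u=s_2-s_1$ and $w=2s_1-s_4$ are integers. The function $\gamma_0$ has period $1$, and the coefficients of a divided difference have sum zero. So \eqref{E:dd} shows that $F_0(nt)$ is a nonzero multiple of
\[\Big(\frac1{Q(\theta)}-\frac1{Q(\theta-1)}\Big)\big(\gamma_0(n\theta)-\gamma_0(2n\theta)\big),\qquad\text{where }Q(y)=y^3-4y.\]
The second factor is nonzero, and $Q(\theta)-Q(\theta-1)=3(\theta^2-\theta-1)$.

\subsection{An arbitrary polynomial}
Let $D=\deg P$. Partial fractions in each variable give $c\in\N$, signs $\epsilon_\nu$ and vectors $j_\nu\in\Z^m$, $1\le\nu\le N$, such that
\begin{equation}\label{E:pf}
\frac{c\,P(\theta)}{\prod_{i=1}^m\prod_{j=0}^D(\theta_i+j)}=\sum_{\nu=1}^N\epsilon_\nu\prod_{i=1}^m\frac1{\theta_i+j_{\nu,i}}.
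\end{equation}
Take variables $y\in\T^m$ and $w,u_1,\dots,u_N\in\T$, and form a list $\mathcal L$ of integer linear forms in them. If $\epsilon_\nu=-1$, include $j_\nu\cdot y+w$. If $\epsilon_\nu=1$, include $j_\nu\cdot y+w+u_\nu$ and $-u_\nu$. For every integer $n\ne0$,
\begin{equation}\label{E:g1}
\begin{split}
\int e(nw)\prod_{\chi\in\mathcal L}(1-e(-n\chi))\,du\,dw&=\int e(nw)\prod_\nu\big(1+\epsilon_\nu e(-nj_\nu\cdot y-nw)\big)\,dw\\
&=\sum_\nu\epsilon_\nu e(-nj_\nu\cdot y).
\end{split}
\end{equation}
Introduce further variables $z_\chi\in\T$, $\chi\in\mathcal L$, and $y_0',\dots,y_m'\in\T$. Define
\begin{align*}
\Theta={}&\sum_{i=1}^m\theta_i\{y_i\}-\{w\}+\sum_{\chi\in\mathcal L}\big((1+\theta_1)\{z_\chi\}+\theta_1\{\chi-z_\chi\}-\theta_1\{\chi\}\big)\\
&+(1+\theta_1)\{y_0'\}+\sum_{i=1}^m\theta_i\{y_i'\}.
\end{align*}
Let $\ell$ be the number of fractional parts displayed, and let $t\in\R^\ell$ be the vector of their coefficients. Their arguments define a homomorphism from a torus onto a subtorus $Y\subseteq\T^\ell$, and $F_0(nt)=\int e(-n\Theta)$. Let $K$ be the rational span of the annihilator of $Y$. Every vector of $K$ vanishes at the coordinates that correspond to the $y_i'$. So Lemma~\ref{L:real} applies, with $h$ the difference of the basis vectors corresponding to $y_0'$ and $y_1'$. The resulting tuple is affine in $\theta$.

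Suppose that $nt+k$ is admissible, where $n\in\Q$ and $k\in K$. Its coordinates include $n+n\theta_1$ and all the $n\theta_i$, so $n\in\Z$. Every coordinate of $t$ is an integer combination of $1,\theta_1,\dots,\theta_m$, and it follows that $k\in\Z^\ell$.

It remains to compute the integral. The expression $\{z\}+\{\chi-z\}-\{\chi\}$ equals $1$ if $\{z\}>\{\chi\}$, and $0$ otherwise. So integration in $z_\chi$ produces the factor
\[\int_0^{\{\chi\}}e(-nz)\,dz+e(-n\theta_1)\int_{\{\chi\}}^1e(-nz)\,dz=\frac{1-e(-n\theta_1)}{2\pi in}\,\big(1-e(-n\chi)\big).\]
The variables $y_i'$ contribute nonzero values of $\psi$. By \eqref{E:g1}, $F_0(nt)$ is therefore a nonzero multiple of
\[\sum_\nu\epsilon_\nu\prod_{i=1}^m\psi\big(n(\theta_i+j_{\nu,i})\big)=\frac{\prod_{i=1}^m(1-e(-n\theta_i))}{(2\pi\sqrt{-1}\,n)^m}\sum_\nu\epsilon_\nu\prod_{i=1}^m\frac1{\theta_i+j_{\nu,i}}.\]
By \eqref{E:pf}, this vanishes if and only if $P(\theta)=0$.\qed

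\end{document}
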